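# Sharp relaxation exponents for kinetic Fokker–Planck equations with power-law confinement and friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact exponent $\gamma$ in the rate $\exp(-t^\gamma)$ of convergence to equilibrium for the kinetic Fokker–Planck equation with potential $\langle x\rangle^\alpha/\alpha$ and friction $\langle v\rangle^{\beta-2}v$. The result covers all $\alpha,\beta>0$ and all dimensions. For $\beta<2$ it improves the known exponents except in one explicit region, where they turn out to be optimal. Whenever $\gamma<1$ we prove a matching lower bound, at all times and for every bounded, compactly supported initial density.

## 1. Introduction and results

Let $d\ge1$ and $\alpha,\beta>0$. Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and
$$r=\langle x\rangle,\qquad w=\langle v\rangle,\qquad U=r^\alpha/\alpha,\qquad b=w^{\beta-2}v,\qquad E=|v|^2/2+U .$$
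We study
$$\partial_tf=\mathcal Lf:=-v\cdot\nabla_xf+\nabla U\cdot\nabla_vf+\operatorname{div}_v(\nabla_vf+bf)\qquad\text{on }\mathbb R^{2d}.\tag{1}$$
Its steady state $G$ is not explicit unless $\beta=2$.

**Previous results.** The best known bounds of the form $\|f_t-G\|_{L^1}\lesssim e^{-ct^\gamma}$ are the following.

* For $\alpha\ge1$ and $\beta\ge2$: $\gamma=1$ (Cao [5]).
* For $\alpha>1$: $\gamma=\min(1,\beta/2)$ (Bouin and Ziviani [2]).
* For $\alpha\le1$: $\gamma=\frac{\alpha}{2-\alpha}\min(1,\beta/2)$ (Bouin [1]). It is conjectured in [1] that this is optimal for $\beta\geq2$.

For $\beta=2$, the exponent $\alpha/(2-\alpha)$ was also obtained in an $L^\infty\to L^2$ setting in [4]. All these results are upper bounds.

**New results.** In view of [5] we leave aside the quadrant $\alpha>1$, $\beta\ge2$. The remaining parameters split into five regions.

| Region | Parameters | $\gamma$ |
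|---|---|---|
| I | $\alpha\le1$, $\alpha(3-\beta)<2$ | $p/(2-\alpha)$ |
| II | $\alpha<1$, $\alpha(3-\beta)\ge2$ | $p/(2-\alpha)$ |
| III | $\alpha\ge1$, $\beta<2$, $\alpha(3-\beta)\ge2$, $(\alpha,\beta)\ne(1,1)$ | $\min\{1,\frac{\beta}{2-\beta}\}$ |
| IV | $\alpha=\beta=1$ | $3/5$ |
| V | $\alpha>1$, $\beta<2$, $\alpha(3-\beta)<2$ | $\min\{1,\frac{\beta(\beta-1)}{(3-\beta)(\beta-\alpha)}\}$ |

Here, with the convention $\beta/0=\infty$,
$$p=\min\Big\{\alpha,\frac{\beta}{(3-\beta)_+}\Big\}\ \text{ in I},\qquad p=\frac{\alpha\beta}2+\mathbf 1_{\{d=1\}}\frac{(1-2\beta)_+\,(\alpha(3-\beta)-2)}{4(1-\beta)}\ \text{ in II}.$$

**Theorem 1.** In each of the regions I–V, equation (1) has a unique stationary probability density $G$, and the following hold.

**(a)** There is an explicit smooth weight $m\ge1$ with $G\in L^1(m)$ such that every probability density $f_0\in L^1(m)$ satisfies
$$\|f_t-G\|_{L^1}\le Ce^{-ct^\gamma}\|f_0-G\|_{L^1(m)}\qquad(t\ge0).$$

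**(b)** If $\gamma<1$, then for every bounded, compactly supported probability density $f_0$ there are $c',C'>0$ such that
$$\|f_t-G\|_{L^1}\ge c'e^{-C't^\gamma}\qquad(t\ge0).$$

**(c)** If $\alpha<1$, then $ce^{-CR^p}\le\int_{|x|\ge R}G\le Ce^{-cR^p}$ for all $R\ge0$.

The theorem has these consequences.

1. For $\beta<2$, the exponent is strictly larger than those of [1, 2], except in the part of II where $p=\alpha\beta/2$. There the exponent of [1] is optimal.
2. For $\alpha<1$, the exponent $\alpha/(2-\alpha)$ is optimal when $\beta\ge2$, as conjectured in [1]. It is the true exponent exactly when $\beta\ge3\alpha/(1+\alpha)$.
3. Convergence is exponential exactly in two cases. The first is $\alpha\ge1$, $\beta\ge3/2$. The second is $1\le\beta<3/2$, $\alpha\ge\frac{2\beta(2-\beta)}{3-\beta}$, $(\alpha,\beta)\neq(1,1)$.
4. For $\beta<1/2$ and $2/(3-\beta)<\alpha<1$, the exponent depends on the dimension.

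We do not identify the optimal constant in front of $t^\gamma$.

**Heuristics.** For $\alpha<1$, a slow particle at distance $R$ needs time $R^{2-\alpha}$ to return. It can get there by diffusion, at logarithmic cost $R^\alpha$. It can also get there by one large velocity fluctuation, at cost $\max(R^{\beta/(3-\beta)},R^{\alpha\beta/2})$. In dimension one, a particle gaining energy over many oscillations must pass through $v=0$ at every turn, and this can add to the cost.

**Credit for methods.** The velocity corrector, and the idea of adding an energy weight to a corrected spatial weight, are taken from [1]. The cross term $x\cdot v$ is classical. Lower bounds by subsolutions follow the spirit of [3, 8], and Section 6 uses Nummelin's splitting [9].

## 2. Preliminaries

Set
$$\mathsf T=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad L=\Delta_v-b\cdot\nabla_v,\qquad A=\mathsf T+L,\qquad \hat A=\mathsf T+\Delta_v+b\cdot\nabla_v .$$
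The operator $A$ is the adjoint of $\mathcal L$. It generates the process $Z=(X,V)$ given by
$$dX=V\,dt,\qquad dV=-(\nabla U(X)+b(V))\,dt+\sqrt2\,dB .$$
Since $\mathsf TE=0$ and $AE\le d$, the process does not explode. We use the standard fact that its transition kernel $P_t$ has a continuous, strictly positive density. This follows from Hörmander's theorem, controllability and the strong maximum principle; see also [2, Section 3].

"Far out" means outside a compact set, which may depend on all chosen parameters. The symbol $o(\cdot)$ refers to $|(x,v)|\to\infty$. The letters $c,C$ denote positive constants that may change from line to line. We often use
$$Ae^{\delta\Phi}=\delta\,(A\Phi+\delta|\nabla_v\Phi|^2)\,e^{\delta\Phi}.$$

### 2.1 Harris' theorem

For $\sigma\ge0$, condition $(D_\sigma)$ says that there is a smooth function $m\to\infty$ with
$$Am\le-c\,m(\log m)^{-\sigma}\quad\text{far out}.$$
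After a modification on a compact set we may take $m\ge e$.

By the geometric and subgeometric Harris theorems [6, 7], $(D_\sigma)$ implies that there is a unique invariant probability $\pi=G\,dx\,dv$. Moreover $\pi(m(\log m)^{-\sigma})<\infty$ and
$$\|P_t(z,\cdot)-\pi\|_{TV}\le Cm(z)e^{-ct^\gamma},\qquad\gamma=1/(1+\sigma).$$
The density $G$ is smooth and positive.

The function $m^{1/2}$ also satisfies $(D_\sigma)$, so we may assume $\pi(m)<\infty$. Integrating the last bound against $f_0-G$, which has zero mass, shows that **$(D_\sigma)$ with $\sigma=1/\gamma-1$ implies Theorem 1(a).** All our weights grow faster than any polynomial, so $\pi$ has moments of every order.

### 2.2 The corrector

The next lemma is contained in [1]. We include a short proof.

**Lemma 2.** There are a smooth map $\chi:\mathbb R^d\to\mathbb R^d$ and a number $k\ge1+\beta$ such that $L\chi=-v$, $|\chi|+|D\chi|\lesssim w^k$, and $D\chi(v)$ is symmetric positive definite for every $v$.

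*Proof.* We have $b\cdot v\to\infty$, and $v$ is centred for $e^{-w^\beta/\beta}dv$. By [10, Theorem 1], $L\chi=-v$ has a unique centred solution of polynomial growth. Interior elliptic estimates give smoothness and the gradient bound.

By uniqueness, $\chi$ is $O(d)$-equivariant. Thus $\chi=g(|v|)v/|v|$ with $g(0)=0$, and the eigenvalues of $D\chi$ are $g'(t)$ and $g(t)/t$ at $t=|v|$. Put $\omega=t^{d-1}e^{-\langle t\rangle^\beta/\beta}$ and $j=(d-1)g-t^3$. The equation becomes
$$(\omega g')'=\omega t^{-2}j,\qquad j'=(d-1)g'-3t^2 .$$

Suppose $g'(t_0)\le0$ for some $t_0>0$. If $j(t_0)\le0$, then $j$ and $\omega g'$ are negative and decreasing on $(t_0,\infty)$. This contradicts $\omega g'\to0$. If $j(t_0)>0$, then going backwards we get $g'<0$ and $j\ge j(t_0)$ on $(0,t_0)$. This contradicts $j(0)=0$.

Hence $g'>0$ and $g>0$ on $(0,\infty)$. Hopf's lemma for $\chi_1$ on $\{v_1>0\}$ gives $g'(0)>0$. ∎

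For $h=h(x)$ put $H=h+\nabla h\cdot\chi$. Then
$$AH=v\cdot D^2h\,\chi-\nabla U\cdot D\chi\,\nabla h.\tag{2}$$
If $h=e^{\kappa r^p}$, then $\nabla h$ is a positive multiple of $\nabla U$. So for every $\rho>0$ we have, far out,
$$AH\le C(\kappa^2+\kappa r^{-p})\,r^{2p-2}w^{k+1}h-c_\rho\kappa\, r^{p+\alpha-2}h\,\mathbf 1_{|v|\le\rho},\tag{3}$$
$$|H-h|\le h/2+C\kappa^2r^{2p-2}w^{2k}h .\tag{4}$$
The constants $C$ and $c_\rho$ do not depend on $\kappa$.

### 2.3 Freezing the energy

Let $\beta<2$ and $\Phi(x,v)=\phi(E,x,v)$. A superscript $\circ$ means that derivatives are taken with the argument $E$ held fixed. We call $\phi$ *$q$-regular* if, far out and at $E=E(x,v)$,
$$\phi_E\asymp E^{q-1},\qquad E|\phi_{EE}|+|v\cdot\nabla_v^\circ\phi_E|\lesssim E^{q-1}.$$
In that case the chain rule, $\mathsf TE=0$ and $b\cdot v=w^\beta+O(1)$ give
$$\begin{gathered}\nabla_v\Phi=\phi_Ev+\nabla^\circ_v\phi,\\ A\Phi=A^\circ\phi-\phi_Ew^\beta+O(E^{q-1}),\qquad \hat A\Phi=\hat A^\circ\phi+O(E^{q-1}w^\beta).\end{gathered}\tag{5}$$

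## 3. Lyapunov functions: proof of Theorem 1(a)

Throughout this section $\sigma=1/\gamma-1$, and estimates are claimed far out.

**Lemma 3.** Let $\beta<2$, $p>\alpha\beta/2$, $\sigma\beta\ge2-2\beta$ and $\eta>0$. Put $\Omega=\{w^\beta\le\eta r^p\}$. There is $a_0>0$ with the following property. If a smooth function $m_1$ satisfies, far out in $\Omega$,
$$m_1\ge e^{cr^p},\qquad m_1+|\nabla_vm_1|+|Am_1|\le e^{a_0r^p},\qquad Am_1\le-cr^{-p\sigma}m_1,$$
then $(D_\sigma)$ holds with $\log m\asymp r^p+w^\beta$.

*Proof.* Let $W=\exp(\delta E^{\beta/2})$. On $\{w^2\ge r^\alpha\}$ we have $E\asymp w^2$. So by (5), $AW\le-cw^{2\beta-2}W$ there if $\delta$ is small.

Put $m=\zeta m_1+W$. Here $\zeta$ is a smooth cutoff in the variable $w^\beta/(\eta r^p)$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. There are three cases.

* Where $w^2\le r^\alpha$, we have $\zeta=1$ and $W+|AW|\le e^{Cr^{\alpha\beta/2}}=o(r^{-p\sigma}m_1)$.
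* Where $\eta r^p/2\le w^\beta\le\eta r^p$, we have $W\ge e^{2a_0r^p}$ if $a_0$ is small. So $\zeta m_1$ and $A(\zeta m_1)$ are $o(w^{2\beta-2}W)$.
* Elsewhere $\zeta$ is locally $0$ or $1$, and the two drift inequalities can be added.

Finally, both $r^{-p\sigma}$ and $w^{2\beta-2}$ are at least $(r^p+w^\beta)^{-\sigma}$. ∎

### 3.1 Region I

Here $p\le\alpha\le1$ and $p\sigma=2-\alpha-p\ge2-2p$. Let $\Omega=\{w^\beta\le r^p\}$ if $\beta<2$, and $\Omega=\mathbb R^{2d}$ otherwise. Fix a small $a\in(0,1/\beta)$ and set
$$h=e^{\kappa r^p},\qquad g=r^{-p\sigma}h\,e^{aw^\beta},\qquad m_1=H+\kappa^{3/2}g .$$
We have $Lg/g=a\beta\operatorname{div}b-a\beta(1-a\beta)|b|^2$ and $|\operatorname{div}b|\lesssim w^{\beta-2}$. In $\Omega$,
$$|\mathsf Tg|/g\lesssim\kappa r^{p-1}w+w/r+r^{\alpha-1}w^{\beta-1}\lesssim(\kappa+w^{-c})\,w^{2\beta-2}.$$
This is clear for $\beta\ge2$. For $\beta<2$ we have $r\ge w^{\beta/p}\ge w^{3-\beta}$ in $\Omega$. The three terms are then at most $w^{2\beta-2}$ times $\kappa$, $w^{-\beta}$ and $w^{\alpha(3-\beta)-2}$ respectively.

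Hence there are $\rho,c,C$, independent of small $\kappa$, such that
$$Ag\le(C\mathbf 1_{|v|\le\rho}-cw^{2\beta-2})\,g\quad\text{in }\Omega.$$
The factor $e^{aw^\beta}$ dominates every power of $w$. So (3) gives, in $\Omega$,
$$Am_1\le\big(C\kappa^2+o(1)-c\kappa^{3/2}\big)w^{2\beta-2}g+(C\kappa^{3/2}-c\kappa)\,g\,\mathbf 1_{|v|\le\rho}.$$
For small $\kappa$ we get $Am_1\le-cw^{2\beta-2}g$, and (4) gives $m_1\asymp h+g$.

Now $w^{2\beta-2}g\gtrsim r^{-p\sigma}h$. Also $w^{2\beta-2}\ge r^{-p\sigma}$ in $\Omega$; for $\beta<2$ this holds because $\sigma\beta\ge3-2\beta$. Thus $Am_1\le-cr^{-p\sigma}m_1$ in $\Omega$.

If $\beta\ge2$, take $m=m_1$. If $\beta<2$, then $p>\alpha\beta/2$, and Lemma 3 applies for small $a$ and $\kappa$. In both cases $(D_\sigma)$ holds with $\log m\asymp r^p+w^\beta$.

### 3.2 Region II

Here $\beta<1$. Define
$$q=p/\alpha\in[\tfrac\beta2,\tfrac12),\qquad \ell=(\alpha E)^{1/\alpha}\ge r,\qquad s=\ell^{\frac{1-\alpha}{1-\beta}},\qquad J=E^{2q-1}.$$
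Thus $s$ is the large speed at which friction balances the force at distance $\ell$. Comparing exponents gives
$$\ell\asymp Es^{1-\beta},\qquad E^{1/2}/s\asymp\ell^{\frac{\alpha(3-\beta)-2}{2(1-\beta)}}\ge1,\qquad s^{3-\beta}\lesssim\ell,\tag{6}$$
$$J=E^{\beta-1}\ \text{ if }d\ge2,\qquad J\asymp\max\{E^{\beta-1},\,E^{1/2}s^\beta/\ell\}\ \text{ if }d=1.\tag{7}$$

Let $\iota=1$ if $q>\beta/2$, which forces $d=1$. Otherwise let $\iota=0$. Let $\operatorname{sg}:\mathbb R\to[-1,1]$ be smooth and equal to the sign function outside $(-1,1)$. Let $\theta$ be smooth and concave, with $\theta(t)=t$ for $t\le1$ and $\theta$ constant for $t\ge2$. Set
$$Y=(\eta s)^\beta,\qquad\Theta=Y\theta(w^\beta/Y),\qquad \Phi=E^q-\frac{p\sigma}{\delta}\log\ell+\Theta\cdot\Big(2-\iota\,\frac{x\operatorname{sg}(v)}{\ell}\Big).$$
Since $Y\lesssim\eta^\beta E^q$, the function $\Phi$ is $q$-regular for small $\eta$, with constants independent of $\delta$.

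Where $\theta'(w^\beta/Y)\ne0$ we have $w\le2^{1/\beta}\eta s$. Hence $r\asymp\ell$ and $|\nabla U|\lesssim s^{\beta-1}\lesssim\eta^{1-\beta}w^{\beta-1}$ there. Take $\eta$ small and $\rho$ large. On this set, for $|v|\ge\rho$,
$$Aw^\beta=\beta(\operatorname{div}b-|b|^2-\nabla U\cdot b)\le-cw^{2\beta-2}.$$
By (5) and the concavity of $\theta$, on $\{|v|\ge\rho\}$ we obtain
$$A\Phi\le-cD,\qquad D:=E^{q-1}w^\beta+\theta'(w^\beta/Y)\,w^{2\beta-2}+\iota\,\Theta w/\ell .$$

On the same set $|\nabla_v\Phi|^2\lesssim E^{2q-2}w^2+\theta'w^{2\beta-2}$. We claim that $E^{2q-2}w^2\lesssim D$.

* If $\iota=0$, this follows from $w^2\lesssim E$.
* If $\iota=1$, then (7) gives $E^{2q-2}w^2\lesssim s^\beta w/\ell$. When $w^\beta\ge Y$, this is $\lesssim\Theta w/\ell$. When $w^\beta\le Y$, we have $\theta'=1$, and $s^\beta w/\ell\lesssim w^{2\beta-2}$ because $s^{3-\beta}\lesssim\ell$.

So for small $\delta$, the function $g=e^{\delta\Phi}$ satisfies $Ag\le-cDg$ on $\{|v|\ge\rho\}$.

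Let $h=e^{\delta U^q}$, which has the form $e^{\kappa r^p}$. On $\{|v|\le\rho\}$ we have $D\asymp1$ and $|Ag|\lesssim g\asymp r^{-p\sigma}h$. Everywhere we have $g\ge\ell^{-p\sigma}he^{\delta\Theta}$. Therefore, for each $n$,
$$r^{-p\sigma}w^nh\lesssim\min(1,D)\,g.\tag{8}$$
Indeed, if $w^\beta\le Y$, then $r\asymp\ell$, $\Theta=w^\beta$ and $D\ge w^{2\beta-2}$. Otherwise $e^{\delta\Theta}\ge e^{\delta Y}$ dominates every power of $E$.

Take $m=H+\varepsilon g$. Since $p<\alpha$, (8) shows that the first term of (3) is $o(Dg)$. For small $\varepsilon$, the second term of (3) absorbs $\varepsilon Ag$ on $\{|v|\le\rho\}$. Hence $Am\le-cDg$.

By (4) and (8), $m\asymp h+g$. Using (8) again, together with $D\gtrsim\ell^{p-\alpha}\ge\ell^{-p\sigma}$, we get $Am\le-c\ell^{-p\sigma}m$. As $\log m\asymp\ell^p$, this is $(D_\sigma)$.

### 3.3 Region III

We first note that
$$A(x\cdot v)=|v|^2-x\cdot\nabla U-x\cdot b\le Cw^2-cE.\tag{9}$$
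If $\alpha=1$, then $\beta<1$, and (9) follows from $\sup|b|<1$. If $\alpha>1$, it follows from Young's inequality and $(\beta-1)\alpha/(\alpha-1)\le2$.

Put
$$\Phi_\pm=E^{\beta/2}\pm\varepsilon E^{\beta-2}x\cdot v.$$
We have $|x|\lesssim E^{(3-\beta)/2}$. So, uniformly in small $\varepsilon$, these functions are $\beta/2$-regular and satisfy $\Phi_\pm\asymp E^{\beta/2}$ and $|\nabla_v\Phi_\pm|^2\lesssim E^{\beta-1}$. By (5) and (9), for small $\varepsilon$,
$$A\Phi_+\le E^{\beta/2-1}(C-cw^\beta)+\varepsilon E^{\beta-2}(Cw^2-cE)\le-c'E^{\beta-1}.$$
For small $\delta$, the weight $m=e^{\delta\Phi_+}$ therefore satisfies $Am\le-cE^{\beta-1}m$. This gives $(D_\sigma)$ with $\sigma=(2-2\beta)_+/\beta$, as required.

### 3.4 Region IV

Choose a smooth $\theta$ such that $\theta'\ge0$ has compact support and $\theta''\le-1$ on $[-1,1]$. Put
$$\xi=E^{-7/6}\,x\cdot v,\qquad\Phi=E^{1/2}+\varepsilon\theta(\xi).$$
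Then $\Phi$ is $\frac12$-regular. Also $A(x\cdot v)\le|v|^2-|x|^2/r+|x|\le w^2$, and $E^{-7/6}w^2=o(E^{-1/2}w)$. So (5) gives
$$A\Phi\le E^{-1/2}(C-cw)+\varepsilon\theta''(\xi)|x|^2E^{-7/3}.$$

If $w\le E^{1/6}$, then $|\xi|\le1$ and $|x|\ge E/2$, so the last term is at most $-\varepsilon E^{-1/3}/4$. If $w\ge E^{1/6}$, the last term is at most $C\varepsilon E^{-1/2}w$. Hence, for small $\varepsilon$,
$$A\Phi\le-c(E^{-1/2}w+E^{-1/3}),\qquad|\nabla_v\Phi|^2\lesssim E^{-1/2}w+E^{-1/3}.$$
For small $\delta$, the weight $m=e^{\delta\Phi}$ satisfies $Am\le-cE^{-1/3}m$. This is $(D_{2/3})$.

### 3.5 Region V

Here $1<\beta<2$. Define
$$\nu=\frac{\alpha-1}{\beta-1}\in\Big(0,\frac1{3-\beta}\Big),\qquad p=\min\Big\{\frac\beta{3-\beta},\ 1+\nu(2\beta-3)\Big\}.$$
Then $p>\alpha\beta/2$, since $1+\nu(2\beta-3)-\frac{\alpha\beta}2=(1-\frac\beta2)(1-\nu(3-\beta))$. We have $p=\beta/(3-\beta)$ if $\beta\le3/2$, and $p\ge1$ otherwise. Therefore $\gamma=\min\{1,p/(1-\nu)\}$ and $p\sigma=(1-\nu-p)_+$.

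Put $u=r^\nu$, $e=x/r$ and $S=(4u^2+|v|^2)^{1/2}$, so that $\nabla U=u^{\beta-1}e$. Let
$$\Phi=\frac{r^p}p+r^{p-1}\Big(\frac{2^{\beta-1}}{3-\beta}S^{3-\beta}+\varepsilon u^{2-\beta}e\cdot v\Big).$$
Then $\nabla_v\Phi=r^{p-1}\big((2/S)^{\beta-1}v+\varepsilon u^{2-\beta}e\big)$, and
$$r^{1-p}A\Phi=\big(1-(2u/S)^{\beta-1}\big)e\cdot v-(2/S)^{\beta-1}b\cdot v-\varepsilon u|e|^2-\varepsilon u^{2-\beta}e\cdot b+O(1+S^{4-\beta}/r).$$

Let $t=|v|/S$. Since $(2u/S)^2=1-t^2$, we have $0\le1-(2u/S)^{\beta-1}\le t^2\le t^{\beta-1}$. Also $b\cdot v\ge|v|^\beta-1$ and $|b|\le|v|^{\beta-1}$. Hence
$$r^{1-p}A\Phi\le-(2^{\beta-1}-1)t^{\beta-1}|v|-\tfrac\varepsilon2u+\varepsilon u^{2-\beta}|v|^{\beta-1}+C+CS^{4-\beta}/r .$$
If $|v|^{\beta-1}\le u^{\beta-1}/4$, then $u\asymp S$. Otherwise $|v|\asymp S$. In both cases the first three terms sum to at most $-cS$, once $\varepsilon$ is fixed small.

Now work in $\Omega=\{w^\beta\le\eta r^p\}$. There $S\to\infty$ and $S^{3-\beta}/r\le C\eta^{(3-\beta)/\beta}+o(1)$. For small $\eta$ we get $\Phi\asymp r^p$ and $A\Phi\le-cr^{p-1}S$.

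Since $r^\nu\le S\le r^{1/(3-\beta)}$, the definition of $p$ gives $r^{p-1}S^{3-2\beta}\le1$. Thus $|\nabla_v\Phi|^2\lesssim r^{p-1}S$. For small $\kappa$, the function $m_1=\exp(\kappa\Phi)$ satisfies $Am_1\le-cr^{p-1+\nu}m_1$ in $\Omega$. Lemma 3 gives $(D_\sigma)$.

This proves Theorem 1(a). It also proves the upper bound in (c), because $\pi(m)<\infty$ and $\log m\gtrsim r^p$ in regions I and II.

## 4. Lower bounds on the steady state

**Proposition 4.** In each of the following cases there is $v_*$ such that, for large $R$,
$$\pi(|x|\ge R,\ |v|\le v_*)\ge e^{-CR^p}.\tag{10}$$

1. $\alpha<1$ and $p=\alpha$.
2. $\beta<2$, $\alpha(3-\beta)\le2$ and $p=\beta/(3-\beta)$.
3. $\alpha<1$, $\alpha(3-\beta)>2$ and $p$ is as in region II.

For $\alpha<1$ these cases cover the exponent $p$ of Theorem 1, so they complete the proof of (c). We need two tools.

**Lemma 5 (comparison).** Let $f$ be smooth, with $f_+$ decaying faster than any power. Suppose that $\hat Af+(\operatorname{div}b)f\ge0$ far out on $\{f>0\}$. Then $G(x,v)\ge cf(x,-v)$ for some $c>0$.

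*Proof.* The flip $v\mapsto-v$ turns $\hat A+\operatorname{div}b$ into $\mathcal L$. Take a compact set $K$ outside which the hypothesis holds and $Am<0$. Take $c$ so small that $u=(cf(x,-v)-G)_+$ vanishes on $K$.

By Kato's inequality, $\mathcal Lu$ is a nonnegative measure. Testing it against cutoffs $\zeta(\cdot/n)$ and using the decay of $u$ shows that its total mass is zero. So $\mathcal Lu=0$.

Now test against $\varphi=(n-m)_+^3\in C_c^2$. Since $A\varphi\ge-3(n-m)_+^2Am$, we get
$$0=\int uA\varphi\ge3\int_{K^c}u\,(n-m)_+^2\,|Am|.$$
As $n$ is arbitrary, $u=0$. ∎

**Lemma 6 (change of drift).** Let $\mathbb Q$ be the law of the process started at $z$ with an extra adapted drift $a_t\,dt$ in the equation for $V$. Suppose that $\int_0^T|a_t|^2dt\le S$ on an event $\mathcal E$ determined by the path up to time $T$. Then $\mathbb P_z(\mathcal E)\ge\mathbb Q(\mathcal E)^2e^{-S/2}$.

*Proof.* Switch the drift off when $\int|a|^2$ reaches $S$. This does not change $\mathbb Q(\mathcal E)$. The Girsanov density then has second moment at most $e^{S/2}$. Apply the Cauchy–Schwarz inequality. ∎

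### 4.1 Proof of case 1

Put $\omega=r^{2\alpha-2}$ and $\alpha'=\min(\alpha,1-\alpha)$. Fix $n$ with $\alpha'(n-2k)>2(k+2)$. Define
$$\xi=\nabla U\cdot(v-\Lambda\chi),\qquad\varphi=1+\xi+\tfrac12\xi^2-\omega w^n,\qquad f=e^{-w^\beta/\beta-\Lambda U}\varphi .$$
Since $L\xi=\nabla U\cdot(\Lambda v-b)$, direct computation gives
$$\hat Af+(\operatorname{div}b)f=e^{-w^\beta/\beta-\Lambda U}(A\varphi-\varphi L\xi),$$
$$A\varphi-\varphi L\xi=|\nabla_v\xi|^2+(1+\xi)\mathsf T\xi-\omega Lw^n-\mathsf T(\omega w^n)+(\omega w^n-\tfrac12\xi^2)L\xi .$$
We have $|\xi|+|\nabla_v\xi|+|L\xi|\lesssim\omega^{1/2}w^k$ and $|\nabla_x\xi|\lesssim r^{-\alpha}\omega w^k$. Therefore
$$A\varphi-\varphi L\xi=|\nabla_v\xi|^2-\nabla U\cdot\nabla_v\xi-\omega Lw^n+O(\omega r^{-\alpha'}w^{n+k}).$$

On $\{\varphi>0\}$ we have $w^{n-2k}\lesssim r^2$, so the error is $o(\omega w^{n+\beta-2})$. The main terms are at least
$$\tfrac12|(I-\Lambda D\chi)\nabla U|^2-\tfrac12\omega-\omega Lw^n .$$
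This exceeds $c\,\omega w^{n+\beta-2}$ for $|v|\ge\rho$, with $\rho$ independent of $\Lambda$. By Lemma 2 the same holds for $|v|\le\rho$ and $r\geq2$, if $\Lambda$ is large.

Lemma 5 now gives $G\ge ce^{-\Lambda U}$ for $|v|\le1$ and large $|x|$. This proves (10).

### 4.2 Proof of case 2

Let $\vartheta=1/(2-\beta)>1/2$. For large $T$, put $y(t)=(t_0+\min(t,T-t))^\vartheta$ on $[0,T]$. Start at a point $(x_0,v_0)$ of the unit ball around $(0,y(0)e_1)$, and add the drift
$$a_t=\dot y(t)e_1+\nabla U(X_t)+b(V_t).$$
Under $\mathbb Q$ we have $V_t=v_0+(y(t)-y(0))e_1+\sqrt2B_t$. Let
$$\mathcal E=\{|V_t-y(t)e_1|\le y(t)/2\ \text{ for all }t\le T\}.$$

The bridge $B_t-\frac tTB_T$ is independent of $B_T$ and is symmetric under time reversal. It has the law of $(1-\frac tT)B_{tT/(T-t)}$. Since $\vartheta>1/2$, we can fix $t_0$ with $t_0^\vartheta\ge8$ such that, with probability at least $3/4$,
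$$\sup_{t'\le2t}|B_{t'}|\le(t_0+t)^\vartheta/8\quad\text{for all }t\geq0.$$
So the bridge is bounded by $y/8$ on $[0,T]$ with probability at least $1/2$. Requiring also $|B_T|\le1$ gives $\mathbb Q(\mathcal E)\ge cT^{-d/2}$.

On $\mathcal E$ we have $\langle V_t\rangle\asymp y(t)$ and $\langle X_t\rangle\asymp(1+t)^{\vartheta(3-\beta)}$. Now $(3-\beta)(\alpha-1)\le\beta-1$ and $\vartheta(\beta-1)=\vartheta-1$. Hence
$$|a_t|\lesssim(1+\min(t,T-t))^{\vartheta-1}+(1+t)^{\vartheta-1},\qquad\int_0^T|a_t|^2dt\lesssim T^{2\vartheta-1}=T^{\vartheta\beta}.$$
On $\mathcal E$ we also have $|V_T|\le v_*:=2y(0)$ and $|X_T|\ge R:=cT^{\vartheta(3-\beta)}$. Lemma 6, the identity $\pi=\pi P_T$ and the positivity of $G$ give (10).

### 4.3 Proof of case 3

We use the notation $q,\ell,s,J$ of §3.2. Since now $\alpha(3-\beta)>2$, (6) and (7) give
$$s=o(E^{1/2}),\qquad J^{1/2}=o(s^{\beta-1}),\qquad E^{2q-2}\ell=o(J^{1/2}).\tag{11}$$
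Indeed, $Js^{2-2\beta}\lesssim(s/E^{1/2})^{2-2\beta-(1-2\beta)_+}$ and $E^{2q-2}\ell\asymp Js^{1-\beta}$.

We shall construct a $q$-regular function
$$\psi=E^q+E^{2q-2}x\cdot v+\psi_1\asymp E^q$$
such that, for some $C_1$ and far out,
$$-\hat A\psi+C_1|\nabla_v\psi|^2\ge c\,(\operatorname{div}b)_-.\tag{12}$$
For large $\Lambda$, Lemma 5 then applies to $f=e^{-\Lambda\psi}$. It gives $G\ge ce^{-CE^q}$, which implies (10).

By (5), $-\hat A\psi=\Gamma_0+\Gamma_1$, where
$$\Gamma_0=E^{2q-2}(x\cdot\nabla U-|v|^2-x\cdot b)+O\big(J(w^2/E)^{\beta/2}\big),\qquad\Gamma_1=-\hat A^\circ\psi_1 .$$
Also $\nabla_v\psi=\psi_Ev+E^{2q-2}x+\nabla^\circ_v\psi_1$. Split phase space into
$$\Omega_1=\{w^2\ge\eta E\},\qquad\Omega_2=\{w\ge Ms,\ w^2\le\eta E\},\qquad\Omega_3=\{w\le Ms\}.$$
On $\Omega_2\cup\Omega_3$ we have $|x|\asymp\ell$, $|\nabla U|\asymp s^{\beta-1}$ and $x\cdot\nabla U\asymp E$. Fix $M$ so large that $|b|\le|\nabla U|/2$ on $\Omega_2$. For small $\eta$, (11) gives
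$$\Gamma_0\ge-CJ\ \text{ on }\Omega_1,\qquad\Gamma_0\ge cJ\ \text{ on }\Omega_2,\qquad\Gamma_0=o(w^{2\beta-2})\ \text{ on }\Omega_3,\tag{13}$$
with $c$ independent of $\eta$.

**Dimension $d\ge2$.** Here $q=\beta/2$ and $\operatorname{div}b>0$. Let $v^\perp$ be the component of $v$ orthogonal to $x$. Put
$$\lambda=|x|/\ell,\qquad y=\lambda v^\perp,\qquad\psi_1=-\varepsilon\langle y\rangle^\beta .$$
The function $|y|^2=(|x|^2|v|^2-(x\cdot v)^2)/\ell^2$ is smooth, and $\langle y\rangle\le w$. So $\psi$ is $q$-regular, uniformly in small $\varepsilon$.

Conservation of angular momentum gives $\mathsf T^\circ\psi_1=0$. Let
$$N=\nabla^\circ_v\langle y\rangle^\beta=\beta\lambda\langle y\rangle^{\beta-2}y .$$
Then $0\le N\cdot v\le\beta w^\beta$ and $\Delta^\circ_v\langle y\rangle^\beta\ge\beta\lambda^2\langle y\rangle^{\beta-4}(1-|y|^2)$. Hence
$$\Gamma_1\ge\varepsilon\beta\lambda^2\langle y\rangle^{\beta-4}-\varepsilon\beta^{-1}\langle y\rangle^{-\beta}|N|^2 .$$
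The component of $\nabla_v\psi$ orthogonal to $x$ is $\psi_Ev^\perp-\varepsilon N$.

* On $\Omega_1$, taking $\varepsilon\ll\eta$ gives $v\cdot\nabla_v\psi\gtrsim E^{\beta/2}$. So $|\nabla_v\psi|^2\gtrsim J$, and then also $|N|\lesssim|\nabla_v\psi|$.
* On $\Omega_2$, we have $\langle y\rangle^{-\beta}|N|^2\lesssim|\nabla_v\psi|^2+E^{\beta-2}w^{2-\beta}=|\nabla_v\psi|^2+o(J)$.
* On $\Omega_3$, we have $\psi_E=o(\langle y\rangle^{\beta-2})$, so $|N|\lesssim|\nabla_v\psi|$. For large $C_1$,
$$\Gamma_1+C_1|\nabla_v\psi|^2\gtrsim\langle y\rangle^{\beta-4}+|N|^2\gtrsim\langle y\rangle^{2\beta-2}\ge w^{2\beta-2}.$$

Together with (13), this proves (12) on all three sets.

**Dimension $d=1$.** Here $|\operatorname{div}b|\lesssim w^{\beta-2}$. Take
$$\psi_1=\frac x\ell F,\qquad F(E,v)=\int_0^v\frac{\langle t\rangle^{\beta-1}}{1+\langle t\rangle/s}\,dt .$$
The quantities $F$, $EF_E$, $E^2F_{EE}$, $wF_v$ and $EwF_{Ev}$ are all $O(s^\beta)=o(E^q)$. So $\psi$ is $q$-regular. Moreover
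$$\Gamma_1=\frac x\ell\big((U'-b)F_v-F_{vv}\big)-\frac{vF}{\ell}.$$
We have $|F_{vv}|\lesssim F_v/w$, and (7) gives $|vF|/\ell\lesssim Jw/E^{1/2}$.

* On $\Omega_1$, we have $F_v\le sw^{\beta-2}=o(J^{1/2})$. So $|\nabla_v\psi|^2\gtrsim J\gtrsim w^{\beta-2}$. Also $F_v\le s^\beta/w$ and $|xU'|\lesssim E$, so (7) gives $|\Gamma_1|\lesssim J$.
* On $\Omega_2$, we have $\frac x\ell(U'-b)\gtrsim s^{\beta-1}$, $1/w=o(s^{\beta-1})$ and $F_v\asymp sw^{\beta-2}$. So $\Gamma_1\ge cw^{\beta-2}-C\eta^{1/2}J$. For small $\eta$, the last term is absorbed by $\Gamma_0$.
* On $\Omega_3$, we have $F_v\asymp w^{\beta-1}$, while the other terms of $\nabla_v\psi$ are $O(J^{1/2})=o(w^{\beta-1})$. So $|\nabla_v\psi|^2\gtrsim w^{2\beta-2}\gtrsim|\Gamma_1|+w^{\beta-2}$.

Again (13) gives (12). Proposition 4 is proved. ∎

## 5. Hitting times

Let $\tau_K$ be the hitting time of $K$.

**Proposition 7.** If $\gamma<1$, then for every compact set $K$ we have $\mathbb P_\pi(\tau_K>t)\ge e^{-Ct^\gamma}$ for large $t$.

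**Lemma 8.** Let $u$ be smooth, with $u$ and $\nabla_vu$ of polynomial growth. Suppose that $Au\ge-C_0$ on $\{u>0\}$. Then $\mathbb P_\pi(\tau_K>t)\ge c\,\pi(u\ge Ct)^2$ for $t\ge1$.

*Proof.* Let $u_0=\max(0,\max_Ku)$, and let $\tau\le\tau_K$ be the hitting time of $\{u\le u_0\}$. Let $\mathcal B$ be the event $u(Z_0)\ge u_0+C_0t+1$.

Since $\nabla_vu\in L^2(\pi)$, the process $u(Z_{t\wedge\tau})+C_0t$ is a submartingale under $\mathbb P_\pi$. By the Cauchy–Schwarz inequality and stationarity,
$$\mathbb P_\pi(\mathcal B)\le\mathbb E_\pi\big[u(Z_t)-u_0;\ \mathcal B,\ \tau>t\big]\le\|u-u_0\|_{L^2(\pi)}\,\mathbb P_\pi(\tau_K>t)^{1/2}.\qquad∎$$

*Proof of Proposition 7.* The following four cases cover all parameters with $\gamma<1$.

**(i) $\alpha<1$.** Take $h=r^{2-\alpha}$ and $u=H-w^n$. By (2), $AH\ge-Cw^{k+1}$. On $\{u>0\}$ we have $w^{n-k}\lesssim r^2$. For large $n$ this gives $|\nabla U|=o(w^{\beta-1})$, and hence $Aw^n\le C-cw^{n+\beta-2}$. Thus $Au\ge-C_0$ on $\{u>0\}$.

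On the set in (10) we have $u\ge R^{2-\alpha}/2$. Lemma 8 gives the claim with exponent $p/(2-\alpha)$.

**(ii) $1\le\alpha<2/(3-\beta)$ and $1<\beta<3/2$.** Let $\nu=(\alpha-1)/(\beta-1)$, and put
$$u=r^{1-\nu}-r^{-\nu\beta}w^2,\qquad y=w/r^\nu.$$
We have $r^{-\nu\beta}|\nabla U|w\le y$ and $r^{-\nu\beta}b\cdot v\ge y^\beta-1$. On $\{u>0\}$ we also have $r^{-\nu\beta-1}w^3\le y$. So on that set
$$Au\ge2y^\beta-Cy-C\ge-C_0.$$
Lemma 8 and case 2 of Proposition 4 give the exponent $\beta/((3-\beta)(1-\nu))$, as required.

**(iii) $\alpha\ge1$ and $\beta<1$.** Take $\Phi=\Phi_-$ from §3.3. By (5) and (9),
$$A\Phi\ge c\varepsilon E^{\beta-1}-CE^{\beta/2-1}w^\beta .$$
This is positive on $\{w^2\le\eta E\}$ for small $\eta$. On $\{w^2\ge\eta E\}$ we have $A\Phi\ge-CE^{\beta-1}$. There we also have $|\nabla_v\Phi|^2\gtrsim E^{\beta-1}$, because $|x|\lesssim E$. Hence there are $\Lambda$ and $s_0$ such that $A\Phi+\Lambda|\nabla_v\Phi|^2>0$ on $\{\Phi\ge s_0\}$.

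Let $\zeta$ increase smoothly from $0$ to $1$ on $[0,1]$. For $s\ge s_0+3$, define $F$ by
$$F'(t)=e^{\Lambda t}\zeta(t-s_0)(1-\zeta(t-s)).$$
The function $F(\Phi)$ is constant far out, and $\nabla_v\Phi$ is bounded. Therefore
$$0=\int AF(\Phi)\,d\pi\ge\int F'(\Phi)\,(A\Phi+\Lambda|\nabla_v\Phi|^2)\,d\pi-Ce^{\Lambda s}\pi(\Phi\ge s).$$
The last integral is bounded below by a positive constant independent of $s$. So $\pi(\Phi\ge s)\ge ce^{-\Lambda s}$.

Now $\Phi\asymp E^{\beta/2}$, and $u=E^{1-\beta/2}$ satisfies $Au\ge-C_0$. Lemma 8 gives the exponent $\beta/(2-\beta)$.

**(iv) $\alpha=\beta=1$.** By case 2 of Proposition 4, the set $\{|x|\ge R,\ |v|\le v_*\}$ has measure at least $e^{-CR^{1/2}}$. Start in this set, and add the drift $a_t=\lambda\nabla U(X_t)$ with $\lambda=R^{-1/6}$.

The new generator applied to $w^2$ is at most $2d+2-2\lambda w$. So for $t=cR^{5/6}$ with $c$ small,
$$\mathbb E_{\mathbb Q}\int_0^t|V_{t'}|\,dt'\le C(1+t)/\lambda\le R/4 .$$
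Thus $|X|\ge R/2$ on $[0,t]$ with $\mathbb Q$-probability at least $1/2$. Also $\int_0^t|a|^2\le cR^{1/2}$. Lemma 6 gives
$$\mathbb P_\pi(\tau_K>cR^{5/6})\ge e^{-CR^{1/2}},$$
which is the claim with exponent $3/5$. ∎

## 6. Proof of Theorem 1(b)

Let $\gamma<1$, so that $\sigma=1/\gamma-1>0$. Put $\mu=f_0\,dx\,dv$ and $P=P_1$. The distance $\mathsf d(t)=\|f_t-G\|_{L^1}$ is nonincreasing in $t$.

**Step 1: a killed kernel.** Let $\varphi(t)=t(\log t)^{-\sigma}$. After adding a constant to $m$, the function $\varphi$ is increasing and concave on $[\min m,\infty)$, and $Am\le C-c\varphi(m)$ everywhere. Hence
$$(\partial_t+A)(m+ct\varphi(m))\le C_1\qquad\text{for }0\le t\le1.$$
With $m_1=m+c\varphi(m)$, this gives
$$Pm_1\le m_1-c\varphi(m)+C_1 .$$

Choose a compact set $K$ outside which $c\varphi(m)\ge2C_1$. Since $f_0$ is bounded with compact support, there is $\eta>0$ such that $P(z,\cdot)\ge\eta\mu$ for all $z\in K$. Define the sub-Markov kernel
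$$Q(z,\cdot)=P(z,\cdot)-\eta\mathbf 1_K(z)\mu,\qquad\text{and put}\quad g(n)=\pi Q^n1 .$$
The function $\bar m=m_1+C_1/\eta\asymp m$ satisfies, everywhere,
$$Q\bar m\le\bar m-c\varphi(m)+C_1\mathbf 1_{K^c}\le\bar m-c'\varphi(\bar m).$$

**Step 2: two-sided bounds on $g$.** Apply Jensen's inequality, and distinguish $\log\bar m\le s$ from $\log\bar m>s$. For some $c\in(0,1)$ and all $s\ge1$ this gives
$$Q\bar m^{1/2}\le\big(1-c(\log\bar m)^{-\sigma}\big)\bar m^{1/2}\le(1-cs^{-\sigma})\bar m^{1/2}+e^{-s/2}\bar m .$$
Iterating and using $Q\bar m\le\bar m$, we get
$$g(n)\le\big(e^{-cns^{-\sigma}}+ne^{-s/2}\big)\pi(\bar m).$$
We take $s=n^\gamma$.

In the other direction, $Q(z,\cdot)=P(z,\cdot)$ for $z\notin K$, so $g(n)\ge\mathbb P_\pi(\tau_K>n)$. With Proposition 7 we obtain, for large $n$,
$$e^{-C_2n^\gamma}\le g(n)\le e^{-c_2n^\gamma}.\tag{14}$$

**Step 3: a renewal inequality.** We have $P^n=Q^n+\sum_{i<n}Q^i(P-Q)P^{n-1-i}$. Since $\pi=\pi P^nP^n$,
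$$\pi=\pi Q^nP^n+\sum_{i<n}a_i\,\mu P^{2n-1-i},\qquad a_i=\eta\,\pi Q^i\mathbf 1_K\ge0 .$$
Comparing total masses gives $\sum_{i<n}a_i=1-g(n)$. Each measure $\mu P^{2n-1-i}$ lies within $\mathsf d(n)$ of $\pi$. Hence
$$\|\pi Q^nP^n-g(n)\pi\|_{L^1}\le\mathsf d(n).$$
Since $Q\le P$, for every integer $l\ge0$,
$$g(2n+l)\le\pi Q^nP^n(Q^l1)\le g(n)g(l)+\mathsf d(n).$$
By induction, $g(2jn)\le g(n)^j+j\,\mathsf d(n)$ for every integer $j\geq1$.

**Step 4: conclusion.** Since $\gamma<1$, we can fix $j$ with $c_2j>C_2(2j)^\gamma$. By (14), for all large $n$,
$$\mathsf d(n)\ge\frac1{2j}\,e^{-C_2(2j)^\gamma n^\gamma}.$$
Since $\mathsf d$ is nonincreasing, a bound of the same form holds for all $t\ge0$. This completes the proof of Theorem 1. ∎
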